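# The fastest possible decay of homogeneous turbulence with a given energy spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a homogeneous Navier–Stokes flow with a given initial spectrum can decay. For every weak solution with bounded initial flatness, at any Reynolds number, the time integral of the energy is bounded below by an explicit functional of the spectrum. In three dimensions the bound is optimal, up to a constant, for every spectrum prescribed below a cutoff. For an infrared spectrum $k^q$ with $-1<q<1$ it shows that the scaling law $t^{-2(1+q)/(3+q)}$ is the fastest decay possible on time average. An exact solution with Gaussian data attains this law and has an explicit scaling function. Large eddies survive in all solutions if and only if $q\le1$. For $q>1$, which includes the Saffman spectrum, the energy can decay exponentially.

---

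The decay of unforced turbulence is usually predicted from similarity hypotheses, and little of it has been proved from the Navier–Stokes equation (NSE). Ditlevsen, Jensen and Olesen [1], extending [2], used the scaling symmetry of the NSE to write the spectrum that develops from a power $k^q$ as

$$
\mathcal E(k,t)=k^q\,\psi\big(k^{(3+q)/2}t,\ \nu k^2t\big).\tag{1}
$$

They deduced the permanence of large eddies (PLE) for $\nu\to0$ or $q=1$. With a Kolmogorov range as further input, they obtained the decay law

$$
E(t)\sim t^{-n},\qquad n=\frac{2(1+q)}{3+q}.\tag{2}
$$

Equation (1) presupposes that rescaling maps the family of ensembles into itself. This Letter shows what the initial spectrum predicts without that assumption.

The classical arguments for PLE [3] assume that distant parts of the flow remain weakly correlated. Closure theory then supports (2) for $q$ below about 3.45 [4], and recent simulations find exponents near $5/4$ for $q=2$ and $10/7$ for $q=4$ [5]. Lower bounds on the energy have been proved for flows of finite total energy [6], whose late stage is dominated by viscosity. Homogeneous flows have infinite total energy, and their Reynolds number can grow without bound. Their existence is known [7], but we know of no earlier sharp lower bound on their energy.

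We first derive the general bound and show that it is optimal. We then treat power laws and PLE, construct a solution obeying (1) and (2), and end with the borderline case $q=1$.

Let $D\ge2$ and $\nu\ge0$. A *homogeneous solution* is a pair of divergence-free random fields $u_0(x)$, $u(x,t)$ on $\mathbb R^D$ whose joint law is translation invariant, such that

$$
I(t)=\int_0^tE(s)\,ds<\infty,\qquad E=\tfrac12\langle|u|^2\rangle,\tag{3}
$$

and such that, almost surely,

$$
\int u_0\cdot\varphi(0)\,dx+\iint\big[u\cdot(\partial_s\varphi+\nu\Delta\varphi)+u\otimes u:\nabla\varphi\big]dx\,ds=0\tag{4}
$$

for all smooth, compactly supported, divergence-free $\varphi$. We assume no regularity, uniqueness, isotropy or energy inequality.

The energy in the shell of radius $k$ is $\mathcal E(k,t)\,dk$, which may be a measure, and $\mathcal E_0$ is the spectrum of $u_0$. To include pure power laws we allow $u_0$ to be a generalized field whose energy below $k$ is finite and grows at most like a power. For a random vector we write $\|X\|=\langle|X|^2\rangle^{1/2}$.

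A *filter* is a smooth real Fourier multiplier $m(k)$ with compact support in $0<k<\infty$. Thus $\|mu\|^2=2\int m^2\mathcal E\,dk$. Divergence-free Schwartz fields with such Fourier support are allowed in (4): write them as divergences of antisymmetric Schwartz tensors, and cut the tensors off at large distance. Hence

$$
\partial_s\,mu=-\nu k^2mu-m\Pi\nabla\!\cdot(u\otimes u),\tag{5}
$$

where $\Pi$ projects on divergence-free fields.

Our only statistical hypothesis concerns the initial large scales. For some $K$ and $F$,

$$
\langle|mu_0|^4\rangle\le F\langle|mu_0|^2\rangle^2\quad\text{for all filters supported in }k\le2K.\tag{6}
$$

This holds with $F=3$ if those modes are centered Gaussian. It is preserved when the whole flow is given a random orientation.

We need one estimate on the stress. Fix a smooth nondecreasing $\xi$ that equals 0 below 1 and 1 above 2, and put $\chi_\kappa(k)=\xi(k/\kappa)[1-\xi(k/K)]$. For any homogeneous tensor field $R$, any $\mu\ge0$ and any $a>0$,

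$$
\mathrm{Prob}\Big(\Big|\frac{\chi_\kappa}{\sqrt{\mu^2+k^2}}\,\Pi\nabla\!\cdot R\Big|>a\Big)\le\frac{C\langle|R|\rangle}{a},\tag{7}
$$

with $C$ depending only on $D$.

To see this, call the operator $T$. The derivatives of order $r$ of its symbol are bounded by $C_rk^{-r}$, uniformly in $\kappa,K,\mu$. The Hörmander–Mikhlin theorem [8] then states that the set where $|TR'|>a$ has volume at most $Ca^{-1}\int|R'|\,dx$, for every integrable $R'$. Take $R'$ to be $R$ restricted to a ball of radius $2\rho$. In the concentric ball of radius $\rho$, the mean of $|T(R-R')|$ tends to zero uniformly as $\rho\to\infty$, because $T$ has an integrable kernel. Taking expectations and dividing by the volume of the smaller ball gives (7).

Now fix $t$, multiply (5) by $(1-s/t)e^{-\nu k^2s}$, and integrate over $0<s<t$. The result is $X=Y+Z$, where

$$
X=mu_0,\qquad Y=\int_0^tm\,h_s\,u(s)\,ds,\qquad Z=m\Pi\nabla\!\cdot R,
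$$

$$
h_s=e^{-\nu k^2s}\Big[\frac1t+2\nu k^2\Big(1-\frac st\Big)\Big],\qquad R=\int_0^t\Big(1-\frac st\Big)e^{\nu s\Delta}(u\otimes u)\,ds.
$$

We may suppose that $I=I(t)>0$, since otherwise every $X$ vanishes. Choose

$$
m=\chi_\kappa\,\big[\,1/t+(\nu+I)k^2\big]^{-1/2}.
$$

Since $\int_0^th_s^2\,ds\le2/t+4\nu k^2$, we have $\int_0^tm^2h_s^2\,ds\le4$ at every $k$. Filters are self-adjoint on jointly homogeneous fields, so the Cauchy–Schwarz inequality gives

$$
\|Y\|^2=\int_0^t\langle u(s)\cdot mh_sY\rangle\,ds\le\sqrt{2I}\cdot2\|Y\|.
$$

Hence $\mathrm{Prob}(|Y|>a)\le\sqrt{8I}/a$. Also $\langle|R|\rangle\le2I$, so (7) gives

$$
\mathrm{Prob}(|Z|>a)\le\frac{CI}{a\sqrt{\nu+I}}\le\frac{C\sqrt I}{a}.
$$

By (6) and the Paley–Zygmund inequality, $|X|^2\ge\frac12\|X\|^2$ with probability at least $1/(4F)$. On that event $|Y|$ or $|Z|$ exceeds $\|X\|/3$. Therefore $\|X\|^2\le CF^2I$.

Letting $\kappa\to0$, we find that *every homogeneous solution satisfying (6) obeys, for all $t>0$,*

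$$
I(t)\ \ge\ \frac{c}{F^2}\int_0^K\frac{\mathcal E_0(k)\,dk}{1/t+[\nu+I(t)]\,k^2},\tag{8}
$$

*where $0<c\le1$ depends only on $D$.* If (6) holds for every $K$, one may put $K=\infty$.

For a nonzero spectrum, define $J(t)$ as the positive root of

$$
J=\int_0^K\frac{\mathcal E_0(k)\,dk}{1/t+(\nu+J)k^2}.\tag{9}
$$

The right side decreases with $J$, so the root is unique, and the integral in (8) is at least $J$ whenever $I\le J$. Thus

$$
I(t)\ge cF^{-2}J(t).\tag{10}
$$

This bound and its optimality are our main result. The quantity $J$ acts as an eddy viscosity. Similar self-consistent formulas occur as approximations in turbulent transport [9]. Testing the NSE against large-scale fields is familiar from forced flow [10], and one-sided, time-averaged forms of scaling laws are familiar from the work of Kohn and Otto on coarsening [11].

To prove optimality, let $D=3$, $\nu>0$ and $K<\infty$, and let $\mathcal E_0$ be any spectrum of finite nonzero energy on $(0,K)$. We use the classical shear solutions [12]. In coordinates $(x,y,z)$, the field $u=(v(y,t),0,w(x,y,t))$ solves the NSE with constant pressure if

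$$
v_t=\nu v_{yy},\qquad w_t+vw_x=\nu(w_{xx}+w_{yy}).
$$

Let $\int e^{ikx}dW(k)$ be a real centered stationary Gaussian process with energy spectrum $\mathcal E_0$, independent of $v$. The second equation is solved by

$$
w=\int e^{ikx-\nu k^2t}f_k(y,t)\,dW(k),\qquad \partial_tf_k+ikvf_k=\nu\partial_y^2f_k,\tag{11}
$$

where $f_{-k}=f_k^*$. A uniformly random orientation makes such an ensemble isotropic without changing its spectrum.

We shall arrange for a small-scale stress to cancel the large eddies. The generation of low modes by high ones was exploited in [13], and their cancellation in this way was used in [14] to prove non-uniqueness. Take

$$
v=b\sqrt\nu\,p\,e^{-\tau}\cos\eta,\qquad \tau=\nu p^2t,\qquad\eta=py+\theta,
$$

with $\theta$ a uniform phase, $b>0$ and $p>\max(2K,Kb/\sqrt\nu)$. The shear contributes at most $b^2/8$ to $I$. For $0<k<K$, Eq. (11) becomes

$$
f_\tau=f_{\eta\eta}-i\epsilon e^{-\tau}\cos\eta\,f,\qquad\epsilon=\frac{kb}{\sqrt\nu\,p}\le1.
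$$

The norm $\|f\|$, which is the root mean square over $\eta$, does not increase. Split $f=\bar f+\tilde f$ into its mean over $\eta$ and the remainder. Diffusion damps the remainder at rate at least one, so Duhamel's formula gives

$$
\|\tilde f(\tau)-e^{\tau\partial_\eta^2}\tilde f(0)\|\le\epsilon\tau e^{-\tau}\|f(0)\|,\qquad \frac{d\bar f}{d\tau}=-i\epsilon e^{-\tau}\,\overline{\tilde f\cos\eta}.\tag{12}
$$

Let $\alpha_0$ and $\alpha_1$ be the values of $\bar f(\infty)$ for the data $f(0)=1$ and $f(0)=\cos\eta$. Integrating (12) yields

$$
|\alpha_0-1|\le\epsilon^2/4,\qquad|\alpha_1+i\epsilon/4|\le\epsilon^2/8.
$$

Also $|\alpha_0|\le1$. We say that the mode $k$ is *erased* if it starts from

$$
f(0)=1+\beta\cos\eta,\qquad\beta=-\alpha_0/\alpha_1.\tag{13}
$$

Then $\bar f(\infty)=0$ exactly, $|\beta|\le8/\epsilon$ and $\|f(0)\|^2\le33/\epsilon^2$. By (12), $\|\tilde f\|\le(1+\tau)e^{-\tau}\|f(0)\|$. The same bound holds for $|\bar f|$, on integrating back from $\tau=\infty$. Consequently

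$$
\|f\|^2\le\frac{66}{\epsilon^2}(1+\tau)^2e^{-2\tau},\qquad\int_0^\infty\|f\|^2dt\le\frac{83}{b^2k^2}.\tag{14}
$$

Given $t$, put $b^2=83J(t)$ and erase the modes with $Jk^2t>1$. Start the others from $f(0)=1$, so that $\|f\|\le1$ for them. The shear and the terms $\beta\cos\eta$ have wave numbers above $2K$. The initial spectrum below $K$ is therefore exactly $\mathcal E_0$, and (6) holds with $F=3$. The solution is smooth and global, its mean energy is finite, and

$$
I(t)\le\frac{83}{8}J+\int_0^K\mathcal E_0\min\Big(t,\frac1{\nu k^2},\frac1{Jk^2}\Big)dk\le\frac{83}{8}J+3J.
$$

Thus, *for every spectrum on $(0,K)$, every $\nu>0$ and every $t>0$,*

$$
\frac c9\,J(t)\ \le\ \inf I(t)\ \le\ 14\,J(t),\tag{15}
$$

*where the infimum is over homogeneous three-dimensional solutions with this initial spectrum below $K$ and with $F=3$. The same bounds hold if only smooth isotropic solutions are admitted.*

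The flatness hypothesis cannot be dropped. Take, with probability $\delta$, the solution just built for $\mathcal E_0/\delta$, and otherwise a fluid at rest. The spectrum below $K$ is still $\mathcal E_0$. But the corresponding root $J_\delta$ tends to infinity as $\delta\to0$, so (9) gives $I\le14\,\delta J_\delta\to0$.

We turn to power laws. For $\mathcal E_0=Ak^q$, $-1<q<1$ and $K=\infty$, Eq. (9) reads

$$
J\,(\nu+J)^{(1+q)/2}=\frac{\pi A\,t^{(1-q)/2}}{2\cos(\pi q/2)}.\tag{16}
$$

So $J/t$ crosses over from the viscous law $A(\nu t)^{-(1+q)/2}$ to $A^{2/(3+q)}t^{-n}$ when $J$ passes $\nu$. The late-time behavior is the same if $K$ is finite and $\mathcal E_0\sim Ak^q$ only as $k\to0$. Indeed $J\to\infty$, and the modes above any fixed wave number contribute $O(1/J)$ to (9). For $q=1$, Eq. (9) gives $J^2\sim\frac12A\ln t$ in the same way.

Hence *every homogeneous solution satisfying (6), with $\mathcal E_0\sim Ak^q$ at small $k$, obeys at large times*

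$$
\frac1t\int_0^tE\,ds\ \ge\ \frac{c'}{F^2}\times\begin{cases}A^{2/(3+q)}\,t^{-2(1+q)/(3+q)},&-1<q<1,\\[2pt] t^{-1}\sqrt{A\ln t},&q=1,\end{cases}\tag{17}
$$

*with $c'>0$ independent of $\nu$.* For $q<1$ the exponent in (2) is thus a rigorous limit on the decay, obtained without an inertial range or any self-similarity.

The same tools decide when PLE follows from the initial spectrum. Let $K<\infty$ and put

$$
S=\int_0^K\mathcal E_0(k)\,k^{-2}dk.
$$

Suppose first that $S=\infty$, and take $m=\chi_\kappa/k$. For almost every $t$, Eq. (5) gives

$$
mu(t)-mu_0=-\nu k^2m\int_0^tu\,ds-m\Pi\nabla\!\cdot\!\int_0^tu\otimes u\,ds.\tag{18}
$$

The first term on the right has norm at most $2\nu K\sqrt{2tI}$. The second is bounded in probability, uniformly in $\kappa$, by (7). But $\|mu_0\|\to\infty$ as $\kappa\to0$. For each $\delta>0$, the event $|mu(t)-mu_0|>\delta\|mu_0\|$ therefore has probability $P_\kappa\to0$. By (6), this event carries at most a fraction $\sqrt{FP_\kappa}$ of $\|mu_0\|^2$. It follows that $\|mu(t)\|\ge(1-\delta-o(1))\|mu_0\|$.

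In other words, *if $S=\infty$, every homogeneous solution satisfying (6) has, for almost every $t$,*

$$
\liminf_{\kappa\to0}\ \frac{\int\chi_\kappa^2\,k^{-2}\,\mathcal E(k,t)\,dk}{\int\chi_\kappa^2\,k^{-2}\,\mathcal E_0(k)\,dk}\ \ge\ 1.\tag{19}
$$

*If also $\int_0^t\langle|u|^4\rangle^{1/2}ds<\infty$, the ratio tends to 1.* The last assertion holds because $m\Pi\nabla\cdot$ has a uniformly bounded symbol, so that (18) is then bounded in mean square.

The modes above any fixed wave number contribute a bounded amount to both integrals in (19). So if $\mathcal E(k,t)/\mathcal E_0(k)$ has a limit at $k=0$, that limit is at least 1, and it equals 1 under the fourth-moment condition. This proves PLE for $q\le1$ at any viscosity, with no assumption on correlations at later times.

Suppose next that $S<\infty$, with $D=3$ and $\nu>0$. By (14) we can erase *all* the modes and still have finite initial energy. Below $K$ the spectrum is $\mathcal E_0e^{-2\nu k^2t}|\bar f|^2$. Integrating (12) back from infinity gives $\bar f=\frac14i\epsilon\beta e^{-2\tau}+O(\epsilon)$, and $i\epsilon\beta/4\to1$ as $\epsilon\to0$.

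Hence, *if $S<\infty$, then for every sufficiently large $p$ there is a smooth homogeneous isotropic solution, with initial spectrum $\mathcal E_0$ below $K$ and with $F=3$, for which*

$$
\lim_{k\to0}\frac{\mathcal E(k,t)}{\mathcal E_0(k)}=e^{-4\nu p^2t},\qquad E(t)\le Ce^{-\nu p^2t}.\tag{20}
$$

For $q=2$ the Saffman integral itself decays exponentially.

Reversing the initial velocity leaves the whole initial spectrum unchanged. Up to the sign of $w$, it amounts to shifting $\eta$ by $\pi$, which replaces $\beta$ by $-\beta$. Then $\|f\|\ge|\bar f(\infty)|=2|\alpha_0|\ge3/2$, and the energy decays no faster than $t^{-(1+q)/2}$. One and the same spectrum thus produces both exponential and algebraic decay. The determinism in the mean proposed in [1] therefore needs information beyond the spectrum, in particular at the value $q=3.67$ fitted there.

These flows do not contradict [3], because their stress is correlated with the velocity over long distances. The condition $S<\infty$ says that the large scales have a homogeneous vector potential of finite variance. The analogous condition governs stationary Coulomb fields and transport costs of point processes [15], and a square root of a logarithm marks the borderline case in random matching as well [16].

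The flows that prove (15) depend on the chosen time. We now give a single solution that obeys (1) and (2) at all times. It is a viscously decaying version of the random shear model of Avellaneda and Majda [17]. Let $q>-1$ and define

$$
L(t)=(At^2)^{1/(3+q)},\qquad \mathrm{Re}_k=\sqrt A\,k^{(q-1)/2}/\nu.
$$

In (11), give $W$ the spectrum $Ak^q$ on $(0,\infty)$ and take $f_k(0)=1$. Let $v(y,0)$ be an independent centered Gaussian field with spectrum $\nu^nA^{2/(3+q)}k^{2n-1}$. The initial velocity is Gaussian, and

$$
\mathcal E_0=Ak^q\,(1+\mathrm{Re}_k^{-n}).\tag{21}
$$

In law, $v(\sqrt{\nu t}\,y,ts)$ equals $(L/t)V(y,s)$, where $V$ is the shear for $\nu=A=1$. Hence $f_k(\sqrt{\nu t}\,y,t)$ has the law of $G_{kL}(y)$, which is given by the Feynman–Kac formula

$$
G_\lambda(y)=\mathbb E_B\exp\Big(-i\lambda\int_0^1V(y+\sqrt2B_{1-s},s)\,ds\Big).
$$

Here $B$ is a standard Brownian motion. The time integral converges because $\langle|V|\rangle\propto s^{-n/2}$ and $n<2$. Since $|f_k|\le1$, interior parabolic estimates bound its derivatives locally by powers of $k$. The factor $e^{-\nu k^2t}$ then makes $u$ smooth for $t>0$. The initial data are attained as distributions, by dominated convergence.

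Let $\mu_\lambda$ be the spectral measure of the stationary process $G_\lambda$, and let $g(\lambda)=\|G_\lambda\|^2\le1$ be its mass. From (11),

$$
\int_0^\kappa\mathcal E\,dk=\int_0^\kappa Ak^qe^{-2\nu k^2t}\Big[\mathrm{Re}_k^{-n}+\mu_{kL}\{p:p^2\le\nu t(\kappa^2-k^2)\}\Big]dk,\tag{22}
$$

$$
E(t)=A^{2/(3+q)}\,t^{-n}\Big[\frac{\Gamma(n)}{2^{n+1}}+\int_0^\infty\lambda^qg(\lambda)\,e^{-2\lambda^2\nu t/L^2}d\lambda\Big].\tag{23}
$$

Since $\mathrm{Re}_k=(kL)^{(3+q)/2}/(\nu k^2t)$, the right side of (22) is $\kappa^{1+q}$ times a function of $\kappa L$ and $\nu\kappa^2t$. This is (1) in integrated form.

The field $V$ is ergodic in $y$, being Gaussian with a continuous spectrum, so $\mu_\lambda\{0\}=|\langle G_\lambda\rangle|^2$. As $\nu\to0$, the spectrum integrated over any bounded interval therefore converges to that of $Ak^q\Psi(kL)$, where

$$
\Psi(\lambda)=\Big[\mathbb E_B\exp\Big(-\lambda^2\!\int_0^\infty p^{2n-1}|\Phi_B(p)|^2dp\Big)\Big]^2,\qquad\Phi_B(p)=\int_0^1e^{-p^2s+i\sqrt2pB_{1-s}}ds.\tag{24}
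$$

This scaling function has $\Psi(0)=1$. The rest of the energy lies at wave numbers of order $(\nu t)^{-1/2}$.

To obtain (2) we must bound the bracket in (23) uniformly in $\nu t/L^2$. We claim that for every positive integer $N$,

$$
g(\lambda)\le C_N\lambda^{-2N}.\tag{25}
$$

Constants in the proof depend only on $N$ and $q$. Take two independent Brownian motions and put $\Theta=\Phi_B-\Phi_{B'}$. Averaging over $V$ gives

$$
g=\mathbb E\exp\Big(-\lambda^2\!\int_0^\infty p^{2n-1}|\Theta(p)|^2dp\Big)\le\int_1^2\mathbb E\exp\Big(-c\lambda^2\sum_{j=1}^N|\Theta(jp)|^2\Big)dp.
$$

Here we bounded the integral in the exponent below by $c\int_1^2\sum_j|\Theta(jp)|^2dp$ and used Jensen's inequality.

For fixed $p$, the same Gaussian average identifies the last expectation with the mean of $\|f(1)\|^2$ over a Gaussian vector $a\in\mathbb C^N$, where

$$
f_s+iV_af=f_{yy},\qquad f(0)=1,\qquad V_a=\Re\sum_{j=1}^Na_je^{-j^2p^2s+ijpy}.
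$$

Norms and inner products now refer to the average over a period in $y$. The $2N$ real components of $a$ are independent with variance $2c\lambda^2$, so their joint density is at most $C\lambda^{-2N}$. It is therefore enough to prove that, for large $|a|$ and uniformly in $1\le p\le2$,

$$
\|f(1)\|^2\le\exp\big(-|a|^{1/(8N)}\big).\tag{26}
$$

We compare with inviscid transport, as in [18]. Put $h=|a|^{-3/4}$ and $M=|a|^{1/(16N)}$. Consider a subinterval of $[0,1]$ of length $h$, and normalize $\|f\|=1$ at its start. Suppose that $\int\|f_y\|^2ds\le hM^2$ on this interval. Then there are times $s_1$ and $s_2$, in its first and last thirds, at which $\|f_y\|\le2M$.

Let $\phi=\int_{s_1}^sV_a\,ds'$ and $f^\circ=e^{-i\phi}f(s_1)$. We have

$$
\frac d{ds}(f,f^\circ)=-(f_y,f^\circ_y),\qquad\|f^\circ_y\|\le C|a|h+2M.
$$

Therefore

$$
|(f,f^\circ)(s_2)|\ge1-2hM^2-hM(C|a|h+2M),\tag{27}
$$

and the right side tends to 1 as $|a|\to\infty$.

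On the other hand, $\phi(\cdot,s_2)$ is a trigonometric polynomial of degree at most $N$ with zero mean, and its coefficient vector has norm comparable to $|a|h$. At any point its first $2N$ derivatives determine the coefficients through a Vandermonde matrix. The period thus splits into a bounded number of intervals on each of which $\phi_y$ is monotone and one of these derivatives has modulus at least $c|a|h$.

Van der Corput's lemma [19] bounds $|\int e^{i\phi}dy|$ by $C_r\Lambda^{-1/r}$ on any interval where $\phi_y$ is monotone and $|\partial_y^r\phi|\ge\Lambda$. So a primitive of $e^{i\phi}$ is $O((|a|h)^{-1/(2N)})=O(M^{-2})$ over the period. The product $f(s_2)f(s_1)^*$ has supremum and total variation $O(M)$. Integration by parts gives $|(f,f^\circ)(s_2)|\le C/M$, which contradicts (27) for large $|a|$.

Since $d\|f\|^2/ds=-2\|f_y\|^2$, every interval of length $h$ must multiply $\|f\|^2$ by at most $1-2hM^2$. There are at least $1/(2h)$ consecutive such intervals. This proves (26) and (25).

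Thus, *for every $q>-1$, the Gaussian data (21) produce an exact solution of the NSE that obeys (1), and*

$$
c_q\le\frac{E(t)}{A^{2/(3+q)}\,t^{-n}}\le C_q\qquad\text{for all }t>0\text{ and all }\nu>0.\tag{28}
$$

For $q<1$ we have $I(t)<\infty$, and (21) is asymptotic to $Ak^q$ at small $k$. This solution then attains the rate in (17) at all late times and at fixed viscosity. Viscosity acting alone on the same data would give the slower decay $t^{-(1+q)/2}$.

For $q=2$ and $q=4$ the exponents are $6/5$ and $10/7$, and (21) approaches $Ak^q$ as $\nu\to0$. Because the shear was tuned to $q$, this shows that these laws can be realized. It does not show that generic flows select them.

Finally we take $q=1$, for which exact scaling gives $E\propto1/t$ [1] and hence logarithmic growth of the integrated energy. The slower growth $\sqrt{\ln t}$ allowed by (17) is also attained by a single solution.

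Use units with $\nu=1$. Put $\kappa_j=\exp(-4^j)$ for $j\ge1$, and give $W$ the spectrum $Ak$ on $(0,\kappa_1)$. Let

$$
v=\sum_jv_j,\qquad v_j=b_jp_je^{-p_j^2t}\cos(p_jy+\theta_j),\qquad b_j^2=2^j,
$$

with independent uniform phases and with $\ln(1/p_j)\in[4^j/3,\,4^j/2]$. For $\kappa_{j+1}<k\le\kappa_j$, start $f_k$ from the data (13) belonging to $v_j$. This is allowed because $kb_j/p_j\le1$.

Let $f^{(j)}$ be the solution with $v_j$ alone. By (14), $\|f^{(j)}\|\le C(p_j/kb_j)e^{-p_j^2t/2}$. The full evolution is a contraction, so

$$
\|f_k-f^{(j)}\|\le k\int_0^\infty\sup_y|v-v_j|\;\|f^{(j)}\|\,ds\le C\sum_{i\ne j}\frac{b_i}{b_j}\min\Big(\frac{p_i}{p_j},\frac{p_j}{p_i}\Big)\le Ce^{-4^j/5}.
$$

The integral of $dk/k$ over the $j$th band is $3\cdot4^j$. Adding the contributions of $v_j$, of $f^{(j)}$ and of the error, we obtain for $t\ge2$

$$
I(t)\le C\sum_j\Big[2^j\min(1,p_j^2t)+4^je^{-2\cdot4^j/5}\Big]\le C\sqrt{\ln t}.\tag{29}
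$$

In the last step, the terms with $4^j\ge3\ln t$ have $p_j^2t\le e^{-4^j/3}$ and a bounded sum. The constants depend on $A$ but not on the $p_j$.

For fixed $p_j$, condition (6) holds with $F=48$. Indeed, the filtered $v$ is a sum of independent random-phase cosines, and so has flatness at most 3. Given the phases, the filtered $w$ is Gaussian, with conditional variance at most four times its mean. Hence (10) supplies the lower bound matching (29).

Now choose each $\ln p_j$ uniformly in its interval. Stage $j$ adds an initial energy $O(2^jp_j^2)$ at wave numbers $\rho=p_j$ and $\rho=(k^2+p_j^2)^{1/2}$. The law of $p_j$ is $6\cdot4^{-j}dp/p$, and $p\,dp=\rho\,d\rho$, so the added spectral density is $O(2^{-j}\rho)$. The stages occupy disjoint ranges of $\rho$. After a random orientation we have *a smooth homogeneous isotropic solution with $\mathcal E_0\sim Ak$ at small $k$, whose integrated energy at late times lies between two constant multiples of $\sqrt{\ln t}$.*

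In conclusion, Eq. (9) gives, up to a constant, the least time-integrated energy compatible with a measured initial spectrum and bounded flatness. For an infrared power $k^q$, the fastest decay is the scaling law (2) when $q<1$ and $t^{-1}\sqrt{\ln t}$ when $q=1$, both on time average. For $q>1$ the decay can be exponential, and the large eddies need not survive. The lower bounds hold for all weak solutions, including those starting from isotropic Gaussian data. The flows that attain them are special: they have no $k^{-5/3}$ range and are isotropic only through their random orientation. We have not determined the decay exponent of generic turbulence, which for $q>1$ must depend on more than the initial spectrum.

---

[1] P. D. Ditlevsen, M. H. Jensen and P. Olesen, arXiv:nlin/0205055 (2002).

[2] P. Olesen, Phys. Lett. B **398**, 321 (1997).

[3] G. K. Batchelor and I. Proudman, Phil. Trans. R. Soc. A **248**, 369 (1956); P. G. Saffman, J. Fluid Mech. **27**, 581 (1967).

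[4] G. L. Eyink and D. J. Thomson, Phys. Fluids **12**, 477 (2000).

[5] A. Rodhiya and K. R. Sreenivasan, arXiv:2602.12501 (2026).

[6] M. E. Schonbek, J. Amer. Math. Soc. **4**, 423 (1991); C. Bjorland and M. E. Schonbek, Adv. Differential Equations **14**, 241 (2009).

[7] M. I. Vishik and A. V. Fursikov, *Mathematical Problems of Statistical Hydromechanics* (Kluwer, 1988); S. Dostoglou, A. V. Fursikov and J. D. Kahl, Math. Phys. Electron. J. **12**, paper 2 (2006).

[8] L. Hörmander, Acta Math. **104**, 93 (1960); L. Grafakos, *Classical Fourier Analysis*, 3rd ed. (Springer, 2014), Theorem 6.2.7.

[9] I. D. Howells, J. Fluid Mech. **9**, 104 (1960); H. K. Moffatt, J. Fluid Mech. **106**, 27 (1981).

[10] C. R. Doering and C. Foias, J. Fluid Mech. **467**, 289 (2002).

[11] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[12] R. J. DiPerna and A. J. Majda, Commun. Math. Phys. **108**, 667 (1987).

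[13] J. Bourgain and N. Pavlović, J. Funct. Anal. **255**, 2233 (2008).

[14] M. P. Coiculescu and S. Palasek, arXiv:2503.14699 (2025).

[15] M. Sodin, A. Wennman and O. Yakir, *The random Weierstrass zeta function I*, J. Stat. Phys. **190** (2023); R. Lachièze-Rey and D. Yogeshwaran, arXiv:2402.13705 (2024).

[16] M. Ajtai, J. Komlós and G. Tusnády, Combinatorica **4**, 259 (1984).

[17] M. Avellaneda and A. J. Majda, Commun. Math. Phys. **131**, 381 (1990).

[18] P. Constantin, A. Kiselev, L. Ryzhik and A. Zlatoš, Ann. Math. **168**, 643 (2008).

[19] E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Chap. VIII, §1.2.
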